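\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\M}{\mathcal M}

\begin{document}
\title[Deformed Macdonald-Ruijsenaars operators via uniqueness]
{Deformed Macdonald-Ruijsenaars operators and a uniqueness property of quasi-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Sergeev and Veselov that the deformed Macdonald-Ruijsenaars operator is a restriction of the usual one in infinitely many variables. The theorem is reduced to the undeformed case by the observation that a quasi-invariant polynomial of small degree is determined by its values at $y=0$. No kernel function or summation identity is needed. The image and the kernel of the restriction homomorphism are found by the same method.
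\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the deformed Macdonald-Ruijsenaars (MR) operator \cite{SV04}
\begin{equation}\label{defMR}
\M_{n,m}=\frac{1}{1-q}\sum_{i=1}^n A_i\,(T_{q,x_i}-1)+\frac{1}{1-t}\sum_{j=1}^m B_j\,(T_{t,y_j}-1),
\end{equation}
with the coefficients
$$
A_i=\prod_{k\ne i}\frac{x_i-tx_k}{x_i-x_k}\prod_{j=1}^m\frac{x_i-qy_j}{x_i-y_j},\qquad
B_j=\prod_{i=1}^n\frac{y_j-tx_i}{y_j-x_i}\prod_{l\ne j}\frac{y_j-qy_l}{y_j-y_l}.
$$
Here $T_{c,w}$ is the substitution $w\mapsto cw$. For $m=0$ this is the usual MR operator \cite{R,Ma}, which has a limit $\M$ acting on symmetric functions. The central result of Sergeev and Veselov \cite[Theorem 5.4]{SV09} says that $\M_{n,m}$ is a restriction of $\M$ for every $n$ and $m$. We give a new proof of it.

The proof in \cite{SV09} has two parts. The first, adapted from Chalykh \cite{Cha}, shows that $\M_{n,m}$ preserves an algebra of quasi-invariant polynomials. The second compares the two operators on Macdonald's kernel function. It uses his kernel identity, the image of the kernel under restriction, several partial fraction identities and the completeness of the coefficients of the kernel. Halln\"as, Langmann, Noumi and Rosengren \cite{HLNR} extended the theorem to higher order operators, starting from Kajihara's transformation formula. When $q$ is a positive integer power of $t$, Feigin and Silantyev \cite{FS} obtained (\ref{defMR}) by restriction from finitely many variables, using invariant ideals for the double affine Hecke algebra. One can also work with an explicit expression for the limiting operator in terms of power sums. This is done in \cite{SV15} for differential operators, and for $\M$ such an expression is the free field formula (see \cite{FHHSY}).

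Each of these approaches needs a computation linking the deformed operator to the undeformed one. The only link used here is the evident fact that $\M_{n,m}$ turns into $\M_{n,0}$ at $y=0$. This is enough, because a quasi-invariant of degree at most $n$ is determined by its values at $y=0$. Thus the whole second part of the original proof is replaced by a few lines about monomials. The first part belongs to the statement of the theorem, and we prove it in full, following the idea of \cite{Cha,SV09}. The uniqueness property is an analogue of a familiar property of supersymmetric polynomials (see \cite{St} and \cite[I.3, Example 23]{Ma}), which correspond to $qt=1$.

The paper is arranged as follows. Section 2 contains the definitions. The restriction theorem is proved in section 3, for all values of the parameters for which it makes sense and without any external results. Section 4 is not needed for that proof. There we apply the same method to the two companion results \cite[Theorems 5.6 and 5.8]{SV09}, which describe the kernel and the image of the restriction homomorphism.

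\section{Symmetric functions and quasi-invariants}

Throughout the paper $n,m\ge0$, and $q,t$ are complex numbers such that $q\ne1$ and $t$ is not a root of unity. These assumptions say only that the denominators in (\ref{defMR}) and in (\ref{phi}) below do not vanish.

Let $\Lambda_{n,m}$ be the graded algebra of polynomials $f\in\mathbb C[x_1,\dots,x_n,y_1,\dots,y_m]$ that are symmetric in the $x$'s, symmetric in the $y$'s, and satisfy
\begin{equation}\label{cond}
T_{q,x_i}f=T_{t,y_j}f\quad\text{on the hyperplane } x_i=y_j
\end{equation}
for all $i,j$. Its elements will be called {\it quasi-invariants}. Condition (\ref{cond}) means that $f$ takes equal values at $(x_i,y_j)=(qu,u)$ and at $(x_i,y_j)=(u,tu)$, the other coordinates being fixed.

Let $\Lambda$ be the algebra of symmetric functions in $z_1,z_2,\dots$. It is the graded inverse limit of the algebras $\Lambda_{N,0}$ of symmetric polynomials, and the power sums $p_r$, $r\ge1$, are its free generators \cite[I.2]{Ma}. The {\it restriction homomorphism} $\varphi_{n,m}:\Lambda\to\Lambda_{n,m}$ sends them to the {\it deformed Newton sums}
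\begin{equation}\label{phi}
\varphi_{n,m}(p_r)=\sum_{i=1}^n x_i^r+\frac{1-q^r}{1-t^r}\sum_{j=1}^m y_j^r .
\end{equation}
These are quasi-invariants, since at $x_i=y_j=u$ each of the two shifts in (\ref{cond}) adds $(q^r-1)u^r$ to (\ref{phi}).

All these objects are {\it stable}. Namely, let $\rho$ be the substitution $x_n=0$ or $y_m=0$, and let $(n',m')$ be $(n-1,m)$ or $(n,m-1)$ respectively. Then $\rho$ maps $\Lambda_{n,m}$ to $\Lambda_{n',m'}$, and
\begin{equation}\label{stab}
\rho\,\varphi_{n,m}=\varphi_{n',m'},\qquad \rho\,\M_{n,m}=\M_{n',m'}\,\rho .
\end{equation}
Indeed, when a variable is zero its shift does nothing, so its own term in (\ref{defMR}) disappears. In each of the other terms the factor containing this variable becomes $1$.

The operators $\M_{N,0}$ preserve the graded algebras $\Lambda_{N,0}$ (this is the case $m=0$ of Proposition \ref{inv} below). By (\ref{stab}) they have a limit. This is the {\it MR operator in infinitely many variables}, that is, the degree preserving operator $\M:\Lambda\to\Lambda$ defined by
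\begin{equation}\label{lim}
\varphi_{N,0}\,\M=\M_{N,0}\,\varphi_{N,0}\quad\text{for all }N.
\end{equation}

\section{The restriction theorem}

We begin with the invariance of $\Lambda_{n,m}$ (cf. \cite{Cha} and \cite[Proposition 5.3]{SV09}).

\begin{proposition}\label{inv}
The operator $\M_{n,m}$ maps each homogeneous component of $\Lambda_{n,m}$ to itself.
\end{proposition}

\begin{proof}
Denote all the variables by $w_1,\dots,w_{n+m}$. Put $\tau_k=t$, $T_k=T_{q,w_k}$ if $w_k$ is one of the $x$'s, and $\tau_k=q$, $T_k=T_{t,w_k}$ if it is one of the $y$'s. For a homogeneous $f\in\Lambda_{n,m}$ consider
\begin{equation}\label{g}
g=(1-q)(1-t)\M_{n,m}f=\sum_k C_k\,(T_kf-f),\qquad
C_k=(1-\tau_k)\prod_{l\ne k}\frac{w_k-\tau_lw_l}{w_k-w_l}.
\end{equation}
This function has the same degree and the same symmetry as $f$, and it has at most simple poles along the hyperplanes $w_k=w_l$. On such a hyperplane $T_kf=T_lf$, by symmetry or by (\ref{cond}), and
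$$
(w_k-w_l)C_k=(1-\tau_k)(1-\tau_l)\,w_k\prod_{e\ne k,l}\frac{w_k-\tau_ew_e}{w_k-w_e}=(w_l-w_k)C_l .
$$
So the poles of the $k$-th and $l$-th terms cancel, and $g$ is a polynomial.

It remains to compare $g$ at two points $\xi$ and $\eta$ with $(x_1,y_1)=(qu,u)$ and $(x_1,y_1)=(u,tu)$ respectively, where $u$ and the common remaining coordinates are generic. The $x_1$-term of (\ref{g}) vanishes at $\xi$ because it contains $x_1-qy_1$. The $y_1$-term vanishes at $\eta$ because it contains $y_1-tx_1$. Match the $y_1$-term at $\xi$ with the $x_1$-term at $\eta$, and each of the other terms with itself.

The coefficients of matched terms are equal. Indeed, $w_kC_k$ is the residue at $s=w_k$ of $\prod_l(s-\tau_lw_l)/(s-w_l)$. This function of $s$ is the same for $\xi$ and $\eta$, since in both cases $x_1$ and $y_1$ together contribute $(s-qtu)/(s-u)$.

The factors $T_kf-f$ are equal as well. In the first matched pair both shifts lead to the point with $(x_1,y_1)=(qu,tu)$, and all the other values of $f$ agree by (\ref{cond}). Hence $g(\xi)=g(\eta)$.
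\end{proof}

We can now state the theorem of Sergeev and Veselov.

\begin{thm}\label{main}
For all $n,m$ and all $q,t$ as in section 2 one has the commutative diagram
$$
\begin{array}{ccc}
\Lambda&\stackrel{\M}{\longrightarrow}&\Lambda\\
\downarrow\lefteqn{\varphi_{n,m}}& &\downarrow\lefteqn{\varphi_{n,m}}\\
\Lambda_{n,m}&\stackrel{\M_{n,m}}{\longrightarrow}&\Lambda_{n,m}
\end{array}
$$
\end{thm}

The proof rests on reading (\ref{cond}) coefficient by coefficient, as in \cite[Lemma 5.9]{SV09}. Write $f=\sum c_{ab\mu}\,x_i^ay_j^b\mu$, where $\mu$ runs over the monomials in the other variables. Then (\ref{cond}) says that
$$
\sum_{a+b=p}(q^a-t^b)\,c_{ab\mu}=0\quad\text{for all } p \text{ and }\mu .
$$
Such a sum cannot have exactly one non-zero term, which gives the following rule.

\medskip
\noindent{\bf Exchange rule.} {\it Let $f$ satisfy (\ref{cond}) for the pair $x_i,y_j$. If $x_i^ay_j^b\mu$ occurs in $f$ and $q^a\ne t^b$, then a different monomial $x_i^{a'}y_j^{b'}\mu$ with $a'+b'=a+b$ also occurs in $f$.}

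\begin{lemma}\label{uniq}
If $D\in\Lambda_{N,m}$ has degree at most $N$ and vanishes at $y_1=\dots=y_m=0$, then $D=0$.
\end{lemma}

\begin{proof}
Otherwise take a monomial of $D$ of least total degree in the $y$'s. It contains some $y_j$ with exponent $b>0$. As its degree is at most $N$, it therefore omits some $x_i$. Since $t^b\ne1$, the exchange rule with $a=0$ gives a monomial of $D$ of smaller degree in the $y$'s, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in\Lambda$, choose $N\ge\max(n,\deg f)$ and put
$$
D=\M_{N,m}\,\varphi_{N,m}(f)-\varphi_{N,m}(\M f).
$$
By Proposition \ref{inv} this is an element of $\Lambda_{N,m}$ of degree at most $N$. By (\ref{stab}) its value at $y=0$ is $\M_{N,0}\,\varphi_{N,0}(f)-\varphi_{N,0}(\M f)$, which is zero by the definition (\ref{lim}). So $D=0$ by Lemma \ref{uniq}. Setting $x_N,\dots,x_{n+1}$ to zero in turn and using (\ref{stab}) again, we get $\M_{n,m}\,\varphi_{n,m}(f)=\varphi_{n,m}(\M f)$.
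\end{proof}

\section{Deformed Newton sums and super Macdonald polynomials}

To read Theorem \ref{main} geometrically, as a restriction to $\operatorname{Spec}\Lambda_{n,m}\subset\operatorname{Spec}\Lambda$, one needs $\varphi_{n,m}$ to be surjective. We now derive this from the exchange rule, and then find the kernel. In this section the parameters are {\it non-special}, which means that $q^a\ne t^b$ for all integers $a,b\ge0$ with $a+b>0$.

Let $H_{n,m}$ be the set of partitions $\lambda$ with $\lambda_{n+1}\le m$ (the {\it fat hook}), and let $m_\lambda$ be the monomial symmetric functions. Leading monomials are taken in the lexicographic order with $x_1>\dots>x_n>y_1>\dots>y_m$, or with $z_1>z_2>\cdots$.

\begin{thm}\label{gen}
For non-special $q,t$ the polynomials $\varphi_{n,m}(m_\lambda)$, $\lambda\in H_{n,m}$, form a basis of $\Lambda_{n,m}$. In particular, the deformed Newton sums generate $\Lambda_{n,m}$.
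\end{thm}

As in \cite{SV09}, we compare dimensions. Here both inequalities come from one lemma, and Macdonald polynomials are not used.

\begin{lemma}\label{deg}
Let $h\ne0$ be a polynomial in $x,y_1,\dots,y_m$ and possibly other variables, which satisfies (\ref{cond}) for all the pairs $x,y_j$. If $x$ divides $h$, then $\deg_xh>m$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $b$ be the degree of $h$ in $y_m$. The inductive hypothesis applies to the coefficient of $y_m^b$, so $h$ contains a monomial $x^ay_m^b\mu$ with $a\ge m\ge1$. The exchange rule gives another monomial $x^{a'}y_m^{b'}\mu$ of $h$. By the choice of $b$ we have $b'<b$, and so $a'>a\ge m$.
\end{proof}

\begin{lemma}\label{upper}
The component of degree $d$ of $\Lambda_{n,m}$ has dimension at most the number of partitions of $d$ in $H_{n,m}$.
\end{lemma}

\begin{proof}
For $n=0$ this is the usual count of symmetric polynomials in $m$ variables. We proceed by induction on $n$. Let $K$ be the kernel of the substitution $x_n=0$ on the component of degree $d$. It suffices to bound $\dim K$ by the number of partitions of $d$ in $H_{n,m}\setminus H_{n-1,m}$.

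Let $x^\alpha y^\beta$ be the leading monomial of a non-zero $f\in K$. By symmetry $\alpha$ and $\beta$ are partitions. The coefficient of $x_1^{\alpha_1}\cdots x_{n-1}^{\alpha_{n-1}}$ in $f$ is divisible by $x_n$ and has degree $\alpha_n$ in $x_n$, so $\alpha_n>m$ by Lemma \ref{deg}. Hence $\lambda=(\alpha_1,\dots,\alpha_n,\beta'_1,\beta'_2,\dots)$, where $\beta'$ is the conjugate of $\beta$, is a partition of $d$ with $\lambda_n>m\ge\lambda_{n+1}$. Different leading monomials give different $\lambda$, and the number of leading monomials equals $\dim K$.
\end{proof}

\begin{lemma}\label{lower}
If a homogeneous $f\in\Lambda$ has leading monomial $z^\lambda$ with $\lambda\in H_{n,m}$, then $\varphi_{n,m}(f)\ne0$.
\end{lemma}

\begin{proof}
Take $N\ge\max(n,\deg f)$, and let $h$ be the coefficient of $x_1^{\lambda_1}\cdots x_n^{\lambda_n}$ in $\varphi_{N,m}(f)$. It is a polynomial in $x_{n+1},\dots,x_N$ and the $y$'s. It is non-zero, since $\varphi_{N,m}(f)$ becomes $f(x_1,\dots,x_N)$ at $y=0$.

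We claim that $\deg_{x_i}h\le m$ for $n<i\le N$. Expand
$$
f=\sum_\alpha z_1^{\alpha_1}\cdots z_N^{\alpha_N}f_\alpha(z_{N+1},z_{N+2},\dots),\qquad f_\alpha\in\Lambda .
$$
Then $\varphi_{N,m}(f)=\sum_\alpha x^\alpha\varphi_{0,m}(f_\alpha)$, because the two sides are homomorphisms in $f$ that agree on the power sums. So if $x_i$ occurs in $h$ with exponent $a$, then the symmetric function $f$ contains a monomial beginning with $z_1^{\lambda_1}\cdots z_n^{\lambda_n}z_{n+1}^a$. Therefore $a\le\lambda_{n+1}\le m$, as claimed.

By Lemma \ref{deg} the polynomial $h$ remains non-zero when we set $x_N,\dots,x_{n+1}$ to zero in turn. By (\ref{stab}) the result is the coefficient of $x_1^{\lambda_1}\cdots x_n^{\lambda_n}$ in $\varphi_{n,m}(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
The polynomials in question are linearly independent by Lemma \ref{lower}, and so they span by Lemma \ref{upper}.
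\end{proof}

{\bf Remark.} The spectrum of $\Lambda_{n,m}$ is an affine variety for generic $q,t$, by the following argument from \cite[Theorem 5.1]{SV09}. Let $qt\ne0$ and $t^iq^j\ne1$ for $0\le i\le n$, $0\le j\le m$, $i+j>0$. At a common zero of the first $n+m$ deformed Newton sums the multisets $\{w_k\}$ and $\{\tau_kw_k\}$ coincide. Multiplying their non-zero entries gives $t^iq^j=1$, where $i$ and $j$ count the non-zero $x$'s and $y$'s. So the only common zero is the origin. Hence $\mathbb C[x,y]$, and with it $\Lambda_{n,m}$, is a finite module over the algebra generated by these $n+m$ sums.

\medskip

To describe the kernel we need the Macdonald functions $P_\lambda$, taken with the parameters $q,t^{-1}$ in the notation of \cite{Ma}. We use only the following standard facts \cite[VI.4 and VI.7]{Ma}. The function $P_\lambda$ is homogeneous, has leading monomial $z^\lambda$ and satisfies
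$$
\M P_\lambda=\varepsilon_\lambda P_\lambda,\qquad
\varepsilon_\lambda=\frac{1}{1-q}\sum_{i\ge1}(q^{\lambda_i}-1)\,t^{i-1}.
$$
Its coefficients are rational functions of $q,t$, which are regular at all non-special points.

\begin{thm}\label{ker}
For non-special $q,t$ the functions $P_\lambda$ with $\lambda\notin H_{n,m}$ form a basis of the kernel of $\varphi_{n,m}$.
\end{thm}

\begin{proof}
Fix a degree $d$. By Theorem \ref{gen} the dimension of the kernel in this degree is the number of partitions of $d$ outside $H_{n,m}$. So it suffices to show that $\varphi_{n,m}(P_\lambda)=0$ for these partitions.

Suppose first that the eigenvalues $\varepsilon_\lambda$, $|\lambda|=d$, are distinct. The kernel is invariant under $\M$ by Theorem \ref{main}, so it is spanned by some of the $P_\lambda$. Lemma \ref{lower} excludes those with $\lambda\in H_{n,m}$, and by the dimension count all the others must occur.

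The non-special parameters with distinct eigenvalues form the complement of countably many algebraic curves, which is dense in $\mathbb C^2$. By continuity $\varphi_{n,m}(P_\lambda)=0$ for all $\lambda\notin H_{n,m}$ and all non-special $q,t$.
\end{proof}

Combining the three theorems gives the following statement.

\begin{corollary}
For non-special $q,t$ the super Macdonald polynomials $SP_\lambda=\varphi_{n,m}(P_\lambda)$, $\lambda\in H_{n,m}$, form a basis of $\Lambda_{n,m}$, and $\M_{n,m}SP_\lambda=\varepsilon_\lambda SP_\lambda$.
\end{corollary}

\section{Concluding remarks}

The proof of Theorem \ref{main} uses the formula (\ref{defMR}) only through Proposition \ref{inv} and stability. It therefore applies to any family of degree preserving linear operators $L_{n,m}$ on the algebras $\Lambda_{n,m}$ that is compatible with setting a variable to zero. Such a family is the restriction of the single operator $\lim L_{N,0}$ on $\Lambda$.

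The exchange rule also has a version for the deformed Calogero-Moser-Sutherland operators of \cite{SV04,SV05}. There (\ref{cond}) is replaced by the condition $(x_i\partial_{x_i}-k\,y_j\partial_{y_j})f=0$ on $x_i=y_j$, and the factor $q^a-t^b$ by $a-kb$. Lemma \ref{uniq} then holds for every $k\ne0$, with the same proof.

\begin{thebibliography}{99}

\bibitem{SV04}
A.N. Sergeev, A.P. Veselov {\it Deformed quantum Calogero-Moser problems and Lie superalgebras.} Comm. Math. Phys. 245 (2004), 249--278.

\bibitem{R}
S.N.M. Ruijsenaars {\it Complete integrability of relativistic Calogero-Moser systems and elliptic function identities.} Comm. Math. Phys. 110 (1987), 191--213.

\bibitem{Ma}
I.G. Macdonald {\it Symmetric functions and Hall polynomials.} 2nd edition, Oxford Univ. Press, 1995.

\bibitem{SV09}
A.N. Sergeev, A.P. Veselov {\it Deformed Macdonald-Ruijsenaars operators and super Macdonald polynomials.} Comm. Math. Phys. 288 (2009), 653--675; arXiv:0707.3129.

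\bibitem{Cha}
O.A. Chalykh {\it Macdonald polynomials and algebraic integrability.} Adv. Math. 166 (2002), 193--259.

\bibitem{HLNR}
M. Halln\"as, E. Langmann, M. Noumi, H. Rosengren {\it From Kajihara's transformation formula to deformed Macdonald-Ruijsenaars and Noumi-Sano operators.} Selecta Math. (N.S.) 28 (2022), article 24; arXiv:2105.01936.

\bibitem{FS}
M. Feigin, A. Silantyev {\it Generalized Macdonald-Ruijsenaars systems.} Adv. Math. 250 (2014), 144--192; arXiv:1102.3903.

\bibitem{SV15}
A.N. Sergeev, A.P. Veselov {\it Dunkl operators at infinity and Calogero-Moser systems.} Int. Math. Res. Not. (2015), no. 21; arXiv:1311.0853.

\bibitem{FHHSY}
B. Feigin, K. Hashizume, A. Hoshino, J. Shiraishi, S. Yanagida {\it A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials.} J. Math. Phys. 50 (2009), 095215; arXiv:0904.2291.

\bibitem{St}
J.R. Stembridge {\it A characterization of supersymmetric polynomials.} J. Algebra 95 (1985), 439--444.

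\bibitem{SV05}
A.N. Sergeev, A.P. Veselov {\it Generalised discriminants, deformed Calogero-Moser-Sutherland operators and super-Jack polynomials.} Adv. Math. 192 (2005), 341--375.

\end{thebibliography}
\end{document}
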